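\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\E}{{\bf e}}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\Ff}{{\cal F}}
\newcommand{\Nn}{{\cal N}}
\newcommand{\EHZ}{c_{\rm EHZ}}
\newcommand{\cyl}{{\rm cyl}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\proof}[1]{\noindent{\bf Proof#1:\ }}
\newcommand{\jdef}[1]{{\bf #1}}
\newcommand{\QED}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{Hidden Symplectic Balls in Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The energy-capacity inequality of Hofer \cite{H}, extended to all
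symplectic manifolds by Lalonde and McDuff \cite{LM}, says that a set
which contains a large ball is expensive to displace. For convex subsets
of $\R^{2n}$ one expects a converse. Its exact form was disproved by
Haim-Kislev and Ostrover \cite{HKO}, but it may still be true that all
normalized capacities of a convex body agree up to a factor independent
of $n$; see \cite{O,GO}. For centrally symmetric bodies, Gluskin and
Ostrover \cite{GO} compared the displacement energy, the cylindrical
capacity and the Ekeland--Hofer--Zehnder capacity in this way. The
Gromov width is harder, because one has to construct a ball.

A powerful source of balls appeared recently: the Lagrangian product of a
symmetric convex body with its polar has Gromov width $4$ \cite{OAI}. This
suggests a plan for an arbitrary convex body $X$. One cuts $X$ by a
Lagrangian subspace, projects $X$ along the same subspace, and tries to fit
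the product of the slice and the shadow back into $X$. When $X$ is
symmetric, this product always has the right size.

In this paper we show that the plan fails without symmetry, by a power of
the dimension. We construct a convex body which contains a symplectic unit
ball, but in which every product of a slice and a shadow has capacity
$O(n^{-1/10})$. No large symmetric body can be sheared into it. Moreover,
all of its large balls are complicated: none is close to a polynomial
image of the round ball of degree at most $n^{1/26}$. The unit ball itself
is produced by an explicit Hamiltonian which translates one group of
variables by an amount depending on the actions of another.

We fall short of the converse inequality, which we neither prove nor
disprove. The results below are obstructions to natural ways of proving it,
together with a reduction of the problem to a weakly stabilized form.

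\section{The Main Results}

We identify $\R^{2n}$ with $\C^n$, and write $J$ for multiplication by
$\sqrt{-1}$, $\ip{\cdot}{\cdot}$ for the real inner product and
$\om=\ip{J\cdot}{\cdot}$ for the symplectic form. A ball of radius $r$ has
capacity $\pi r^2$. We denote the Gromov width by $c$, the displacement
energy by $\E$, and the Ekeland--Hofer--Zehnder capacity of a convex body
by $\EHZ$. The question discussed above is whether there is a universal
$\kappa>0$ such that
\begin{equation}\label{reverse}
c(X)\geq\kappa\,\EHZ(X)\qquad\mbox{for all $n$ and all convex bodies }
X\subset\R^{2n}.
\end{equation}

Our upper bounds will all come from cylinders. For a compact set $A$, let
$\cyl(A)$ be the infimum of the areas of the open convex sets
$D\subset\R^2$ such that some affine symplectic map takes $A$ into
$D\times\R^{2n-2}$. Gromov's Non-Squeezing Theorem \cite{GR} gives
$c(A)\leq\cyl(A)$. The same bound holds for $\E(A)$ and for every
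normalized capacity.

Let $\La$ be a linear Lagrangian subspace and $X$ a convex body. The
\jdef{shadow} $Q$ of $X$ is its orthogonal projection to $\La^\perp=J\La$.
A \jdef{slice} $F$ of $X$ is a non-empty set of the form $X\cap(x+\La)$.
Translating $F$ into $\La$, we may form the Lagrangian product
$Q\times F\subset\La^\perp\oplus\La$.

A \jdef{shear} along $\La$ is a map which moves each affine subspace
$x+\La$ within itself by a translation. The basic examples are the
symplectomorphisms $(q,p)\mapsto(q,p+\nabla S(q))$, where $\La=\{q=0\}$ and
$S$ is any smooth function. We will say that a convex body $Y$ is
\jdef{$\si$-balanced} along $\La$ if it has a slice $Y_0$ such that
$$
(Y-Y)\cap\La\;\subset\;\si\,(Y_0-Y_0).
$$
A centrally symmetric body is $1$-balanced along every $\La$. A Lagrangian
product of any two convex bodies is $1$-balanced along each of its factors.

Our main result is:

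\begin{theorem}\label{main}
For every sufficiently large $n$ there is a convex body $X\subset\R^{2n}$
with the following properties.

\smallskip\noindent
(i) $X$ contains a symplectic ball of capacity $\pi$, and $\cyl(X)=\pi$.
Hence $c(X)=\EHZ(X)=\E(X)=\pi$.

\smallskip\noindent
(ii) For every Lagrangian subspace $\La$, the shadow $Q$ and every slice $F$
satisfy
$$
\cyl(Q\times F)\leq 3000\,n^{-1/10}.
$$

\noindent
(iii) If a convex body $Y$ is $\si$-balanced along some $\La$, and a shear
along $\La$ maps $Y$ into $X$, then
$$
\cyl(Y)\leq 3000\,\si\,n^{-1/10}.
$$
\end{theorem}

Since an affine image of a symmetric body is symmetric, we obtain:

\begin{cor}
If a centrally symmetric convex body $Y$ is mapped into $X$ by an affine
symplectic map followed by a shear, then $c(Y)\leq 1000\,n^{-1/10}c(X)$.
\end{cor}

The second theorem makes no assumption on the form of the embedding.

\begin{theorem}\label{complex}
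Let $n$ be sufficiently large, and let $\Ff$ be any family of at most
$\exp(\exp(n^{1/25}))$ non-empty compact subsets of $\R^{2n}$. Then the body
$X$ of Theorem~\ref{main} may be chosen so that the following also hold.

\smallskip\noindent
(i) No compact set $U\subset X$ with $\cyl(U)\geq10^5n^{-1/5}$ lies within
Hausdorff distance $10$ of a member of $\Ff$.

\smallskip\noindent
(ii) No symplectic embedding into $X$ of a closed ball of capacity at least
$10^5n^{-1/5}$ lies within uniform distance $10$ of a polynomial map of
degree at most $n^{1/26}$.
\end{theorem}

Note that the balls in (ii) have radius at most $1$, so that the permitted
error is much larger than they are.

\begin{remark}\rm
{\bf (i)} Part (ii) of Theorem~\ref{main} cannot happen for a symmetric
body $K=-K$. Put $a=\EHZ(K)$. By \cite[Theorem~1.6]{GO} we have
$(a/4)JK^\circ\subset K$. The polar of the shadow $Q$ in $\La^\perp$ is
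$Q^\circ=K^\circ\cap\La^\perp$, so the central slice $F$ contains
$(a/4)JQ^\circ$. By \cite[Theorem~1.1]{OAI} the product of a symmetric body
with its polar has Gromov width $4$. Thus $c(Q\times F)\geq\EHZ(K)$ for
every $\La$. Tang and Zhang \cite{TZ} deduced from the same theorem that all
normalized capacities agree on Lagrangian products of two symmetric bodies.

\smallskip\noindent
{\bf (ii)} The closest earlier result is that of Gluskin and Ostrover
\cite[Theorem~1.8]{GO}, who showed that the largest {\it linear} symplectic
ball in a rotated cube can be smaller than its capacity $\EHZ$ by a factor
of order $\sqrt n$. Theorem~\ref{complex} establishes a gap of this kind
for polynomial maps of growing degree, in a body which is known to contain
a large ball.

\smallskip\noindent
{\bf (iii)} Suppose that the shadow $Q$ of $Y$ satisfies
$-(Q-q_0)\subset s(Q-q_0)$ for some $q_0$. Then $Y$ is $(1+s)$-balanced.
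Indeed, if $y,y'\in Y$ lie over $q$, choose $y''\in Y$ over
$q_0-(q-q_0)/s$. The points $(y+sy'')/(1+s)$ and $(y'+sy'')/(1+s)$ then
both lie over $q_0$. So Theorem~\ref{main} implies that {\it every} convex
body $Y\subset X$ with $\EHZ(Y)\geq1$ has all its Lagrangian shadows
asymmetric, by a factor at least of order $n^{1/10}$. A single convex body
without nearly symmetric projections of large rank was constructed by
Gluskin, Litvak and Tomczak-Jaegermann \cite{GLT}.

\smallskip\noindent
{\bf (iv)} We choose $X$ at random, and deal with all $\La$ at once by
Gluskin's method \cite{GL}, in which a very small probability is set
against the size of a net. For a recent use of almost orthogonal systems to
build convex bodies that are hard to approximate, see \cite{HR}. We have
not tried to optimize the exponents.\QED
\end{remark}

Finally, we show that in attempting to prove (\ref{reverse}) one may assume
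that a disc of the right area splits off.

\begin{theorem}\label{split}
Let $X\subset\R^{2n}$, $n\geq2$, be a convex body. There are a linear
symplectic splitting $\R^{2n}=W\oplus E$ with $\dim E=2$, a convex body
$X'\subset W$ and a parallelogram $R\subset E$, such that $\EHZ(X')$ and the
area of $R$ are at least $\EHZ(X)$, and $X'\times R$ lies in a translate of
$5X$.

Consequently, (\ref{reverse}) holds if and only if there is a universal
$\kappa'>0$ such that $c(K\times B^2(a))\geq\kappa'a$ for every convex body
$K$, where $B^2(a)$ is the disc of area $a=\EHZ(K)$.
\end{theorem}

From now on, except in \S5, $n$ is assumed to exceed a suitable absolute
constant. We will use the three parameters
$$
\de=n^{-1/10},\qquad\eta=\de^2=n^{-1/5},\qquad\mu=n^{-9/20},
$$
which satisfy $8\mu\leq\eta^2$.

\section{A twisted ball}

In this section we define $X$ and prove Part (i) of Theorem~\ref{main}. The
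body has a central part which is thin in a great many complex directions
$u_j$. It becomes thick in the direction $u_j$ only far out along an
unrelated direction $a_j$. The ball is made to fit by moving it out along
$a_j$ whenever its $u_j$-coordinate might be large.

We need a standard fact about almost orthogonal vectors. Call a family of
unit vectors \jdef{incoherent} if $|\ip{e_i}{e_j}|\leq\mu$ for $i\neq j$.

\begin{lemma}\label{few}
Let $(e_j)$ be a finite incoherent family, let $|x|\leq\ell$, and suppose
that $t>0$ and $2\ell^2\mu\leq t^2$. Then the set
$A=\{j:|\ip{x}{e_j}|\geq t\}$ satisfies
$$
|A|\leq2\ell^2/t^2,\qquad\sum_{j\in A}\ip{x}{e_j}^2\leq2\ell^2.
$$
\end{lemma}
\proof{} The Gram matrix of $(e_j)_{j\in A}$ has norm at most $1+|A|\mu$.
Hence the sum $\Sigma$ in the statement satisfies
$$
|A|t^2\;\leq\;\Sigma\;\leq\;\ell^2+\ell^2|A|\mu\;\leq\;\ell^2+|A|t^2/2
\;\leq\;\ell^2+\Sigma/2,
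$$
and both claims follow.\QED

Choose a prime $k$ between $\sqrt n/4$ and $\sqrt n/2$, and put
$$
m=k^2,\qquad d=n-m\geq3n/4,\qquad\C^n=V_1\oplus V_2=\C^m\oplus\C^d.
$$
To define the $u_j$ we use graphs of polynomials, as in DeVore \cite{DV}.
Label the coordinates $z_\alpha$ of $V_1$ by the points $\alpha$ of the
plane over the field with $k$ elements. Let $r=\lfloor n^{1/25}\rfloor$, and
let $S_1,\dots,S_N$ be the graphs of all polynomials of degree at most $r$
over this field. Then $N=k^{r+1}$, so that
\begin{equation}\label{N}
\exp(n^{1/25})\leq N\leq\exp(n^{1/20}).
\end{equation}
Each $S_j$ has $k$ points, and two distinct graphs share at most $r$ points.
Let $u_j\in\R^m\subset V_1$ be $k^{-1/2}$ times the characteristic function
of $S_j$. Since $r/k\leq\mu$, the families $(u_j)$ and $(Ju_j)$ are
incoherent. For $z\in V_1$ put
$$
\la_j(z)=k^{-1/2}\sum_{\alpha\in S_j}|z_\alpha|.
$$
This is a seminorm, and it bounds the length of the orthogonal projection of
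$z$ to the complex line $\C u_j$.

Now let $a_1,\dots,a_N$ be unit vectors in $V_2$, to be chosen later. Define
$X$ to be the set of all points
\begin{equation}\label{rep}
x=z+v+\frac1\de\sum_{i=1}^Ns_ia_i,
\end{equation}
where $z\in V_1$, $v\in V_2$ and $s\in\R^N$ satisfy
\begin{equation}\label{cond}
|z|\leq1,\quad|v|\leq1,\quad s_i\geq0,\quad\sum_is_i\leq\frac4\de,\quad
\la_j(z)\leq2\de+s_j\ \mbox{ for all }j.
\end{equation}
The conditions (\ref{cond}) define a compact convex set, and $X$ is a linear
image of it. We call $(z,v,s)$ a \jdef{representation} of $x$. It need not
be unique.

\begin{prop}\label{ball}
For any choice of the $a_j$, there is a symplectomorphism of $\C^n$ which
takes the closed unit ball into $X$. Further, $\cyl(X)=\pi$.
\end{prop}
\proof{} We first smooth the functions $\la_j$. Let $\rho(z)\in\R^m$ have
coordinates $\rho_\alpha(z)=(|z_\alpha|^2+1/m)^{1/2}$, and put
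$\tilde\la_j(z)=\ip{u_j}{\rho(z)}\geq\la_j(z)$. Choose a smooth function
$\chi$ on $[0,\infty)$ which vanishes on $[0,\de]$ and satisfies
$\max(0,t-2\de)\leq\chi(t)\leq t$. Set
$$
s_j(z)=\chi(\tilde\la_j(z)),\qquad T(z)=\frac1\de\sum_js_j(z)\,a_j\in V_2.
$$
Then $s_j(z)\geq0$ and $\la_j(z)\leq2\de+s_j(z)$. If $|z|\leq1$ then
$|\rho(z)|^2\leq2$, and Lemma~\ref{few}, applied with $\ell^2=2$ and
$t=\de$, gives
$$
\sum_js_j(z)\;\leq\sum_{\tilde\la_j(z)\geq\de}\tilde\la_j(z)
\;\leq\;\frac1\de\sum_{\tilde\la_j(z)\geq\de}\tilde\la_j(z)^2
\;\leq\;\frac4\de.
$$

Consider the Hamiltonian $H(z,v)=\pm\om(T(z),v)$ on $V_1\oplus V_2$, with
the sign chosen so that Hamilton's equation for $v$ reads $\dot v=T(z)$. It
depends on $z$ only through the functions $|z_\alpha|^2$, which are
therefore constant along its flow. So $T(z)$ is constant too, the flow is
complete, and its time $1$ map has the form
$$
\Psi(z,v)=(z',\,v+T(z)),\qquad|z'_\alpha|=|z_\alpha|\ \mbox{ for all }\alpha.
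$$
The angles of the $z_\alpha$ may change by large amounts, but the conditions
(\ref{cond}) do not involve them. Hence, if $|z|^2+|v|^2\leq1$, the triple
$(z',v,s(z))$ is a representation of $\Psi(z,v)$, and $\Psi(z,v)\in X$.

In particular $X$ has interior points, and $\cyl(X)\geq\pi$ by the
Non-Squeezing Theorem. Equality holds because $|z_\alpha|\leq1$ on $X$.\QED

The energy-capacity inequality in $\R^{2n}$ \cite[Proposition~2.2]{LM} gives
$\E(X)\geq c(X)$. Thus Part (i) of Theorem~\ref{main} is proved.

\begin{remark}\rm
The map $\Psi$ is a relative of the lifting step in symplectic folding
\cite{LM,S}, where one factor is translated by an amount which depends on a
coordinate in another. There, the conjugate coordinate is displaced, and room
must be found for it. Here the conjugate coordinates are angles, and so no
room is needed.
\end{remark}

\section{Lagrangian slices}

We now take $a_1,\dots,a_N$ to be independent and uniformly distributed on
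the unit sphere of $V_2$. The aim is to show that no Lagrangian subspace can
be adapted to more than $n^3$ of the $N$ indices.

We use two standard estimates for a uniform unit vector $a\in V_2$; see
\cite[Lemma~2.2]{B} and \cite[\S2]{MS}. First, for any $b\in\C^n$ with
$|b|\leq1$,
\begin{equation}\label{cap}
{\rm Prob}\,(\,|\ip ab|>t\,)\leq2e^{-dt^2}.
\end{equation}
Second, a $2$-Lipschitz function of $a$ differs from its mean by more than
$1/4$ with probability at most $2e^{-c_0n}$, where $c_0>0$ is an absolute
constant. By (\ref{N}) and (\ref{cap}), the family $(a_j)$ fails to be
incoherent with probability at most $2N^2\exp(-n^{1/10}/2)$, which tends to
zero.

For a Lagrangian subspace $\La$, let $P$ and $P'=1-P$ be the orthogonal
projections to $\La$ and $\La^\perp$. Since $\La^\perp=J\La$, we have
$JP=P'J$ and $JP'=PJ$. Let us say that an index $j$ is \jdef{free} for $\La$
if

\medskip
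(a)\quad $\ip{P'a_j}{a_j}\geq1/5$;

\smallskip
(b)\quad $|\ip{P'a_j}{a_i}|\leq\eta$ for all $i\neq j$; and

\smallskip
(c)\quad $|\ip{P'u_j}{a_i}|\leq\eta$ and $|\ip{P'Ju_j}{a_i}|\leq\eta$ for
all $i$.

\begin{prop}\label{free}
With probability tending to $1$ as $n\to\infty$, the family $(a_j)$ is
incoherent and, for every Lagrangian subspace $\La$, all but at most $n^3$
indices are free.
\end{prop}
\proof{} The projections $P'$ lie in the unit ball of the space of real
$2n\times2n$ matrices with the operator norm. By the usual volume argument,
we may choose among them an $(\eta/2)$-net $\Nn$ with
$$
|\Nn|\leq(1+4/\eta)^{4n^2}\leq\exp(n^2\log n).
$$

Fix $P'\in\Nn$. Call a singleton $\{i\}$ {\it bad} if $\ip{P'a_i}{a_i}<1/4$,
or if $|\ip{P'a_i}{e}|>\eta/2$ for one of the $2N$ vectors $e=u_j,\,Ju_j$.
Call a pair $\{i,j\}$ {\it bad} if $|\ip{P'a_i}{a_j}|>\eta/2$.

The orthogonal projection $P_2$ to $V_2$ commutes with $J$. So $PP_2$ and
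$P'P_2$ have the same trace, namely $d$, and the $2$-Lipschitz function
$\ip{P'a}{a}$ has mean $1/2$. Therefore a given singleton or pair is bad with
probability at most
$$
2e^{-c_0n}+4N\exp(-d\eta^2/4)\;\leq\;p:=\exp(-n^{1/2}).
$$
(For a pair, apply (\ref{cap}) to $a_j$ with $a_i$ fixed.) Disjoint sets of
indices give independent events, and there are at most $N^2$ singletons and
pairs. Hence the probability that there are $n^2$ mutually disjoint bad sets
is at most
$$
(N^2p)^{n^2}\leq\exp(-n^{5/2}/2).
$$
This remains small after multiplication by $|\Nn|$. Thus, with probability
tending to $1$, the family $(a_j)$ is incoherent and no $P'\in\Nn$ has $n^2$
disjoint bad sets. We assume this from now on.

Given $P'\in\Nn$, let $D$ be the union of a maximal disjoint family of bad
sets. Then $|D|<2n^2$, and every bad set meets $D$. Discard the indices in
$D$. Discard also each $j$ for which, for some $i\in D$, one of the numbers
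$$
|\ip{P'a_i}{a_j}|,\qquad|\ip{P'a_i}{u_j}|,\qquad|\ip{P'a_i}{Ju_j}|
$$
exceeds $\eta/2$. We may apply Lemma~\ref{few} to the vector $P'a_i$ and to
each of the three incoherent families, with $\ell=1$ and $t=\eta/2$. It shows
that each $i\in D$ accounts for at most $24/\eta^2$ indices $j$. So the total
number discarded is at most $2n^2(1+24n^{2/5})\leq n^3$.

Let $j$ be a remaining index. The singleton $\{j\}$ is not bad, so (a) holds
with $1/4$ in place of $1/5$. We claim that (b) and (c) hold with $\eta/2$ in
place of $\eta$. For $i\in D$ this is because $j$ was not discarded. For
$i\notin D$ it is because the sets $\{i\}$ and $\{i,j\}$ miss $D$, and so are
not bad. Replacing $P'$ by a projection within distance $\eta/2$ of it changes
each of these inner products by at most $\eta/2$. Hence $j$ is free for every
$\La$ whose projection is within that distance of $P'$.\QED

Fix vectors $a_j$ with the properties in Proposition~\ref{free}. The next
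proposition finds a direction in which a given slice is thin, and whose
conjugate direction is not long.

\begin{prop}\label{thin}
For every Lagrangian subspace $\La$ and every slice $F$ of $X$, there is a
vector $b\in\La$ with $|b|^2\geq1/2$ such that
$$
|\ip{b}{y}|\leq116\,\de\quad\mbox{for }y\in F-F,\qquad
|\ip{Jb}{x}|\leq6\quad\mbox{for }x\in X.
$$
\end{prop}
\proof{} Fix a point $x'\in F$ and a representation $(z',v',s')$ of it. By
(\ref{cond}), at most $4/\de^2$ indices $j$ have $s'_j>\de$. Since
$N>n^3+4/\de^2$, there is a free index $j$ with $s'_j\leq\de$.

Let $x$ be any point of $F$, with representation $(z,v,s)$. Since
$x-x'\in\La$, we have $\ip{P'a_j}{x-x'}=0$. Multiplying by $\de$ and using
(\ref{rep}), we find
$$
(s_j-s'_j)\ip{P'a_j}{a_j}=-\de\,\ip{P'a_j}{z-z'+v-v'}
-\sum_{i\neq j}(s_i-s'_i)\ip{P'a_j}{a_i}.
$$
By (b) and (\ref{cond}), the right hand side is at most
$3\de+(8/\de)\eta=11\de$. So (a) gives $s_j\leq s_j'+55\de\leq56\de$, and
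therefore
\begin{equation}\label{small}
\la_j(z)\leq58\,\de\qquad\mbox{throughout }F.
\end{equation}

Now $|Pu_j|^2+|PJu_j|^2=|Pu_j|^2+|P'u_j|^2=1$. Choose $e\in\{u_j,Ju_j\}$ with
$|Pe|^2\geq1/2$, and put $b=Pe$. If $x_1,x_2\in F$, then $x_1-x_2\in\La$, and
so (\ref{small}) gives
$$
|\ip{b}{x_1-x_2}|=|\ip{e}{x_1-x_2}|\leq116\,\de.
$$
Next, $Jb=P'Je$, and $Je$ is either $Ju_j$ or $-u_j$. Hence by (c), every
$x\in X$ satisfies
$$
|\ip{Jb}{x}|\leq\sqrt2+\frac1\de\cdot\frac4\de\cdot\eta<6,
$$
as required.\QED

\proof{ of Theorem~\ref{main} (ii), (iii)} We use the following elementary
fact. Suppose that on a compact set $A$ the linear functions
$\ip{b'}{\cdot}$ and $\ip{Jb}{\cdot}$ have oscillation at most $w'$ and $w$,
and that $\ip{b'}{b}>0$. Their Poisson bracket is $\pm\ip{b'}{b}$, so after
rescaling one of them they form part of a linear Darboux coordinate system.
Thus
\begin{equation}\label{box}
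\cyl(A)\leq\frac{ww'}{\ip{b'}{b}}.
\end{equation}

For (ii), take $b$ from Proposition~\ref{thin}. The function $\ip{b}{\cdot}$
vanishes on $\La^\perp$, and $\ip{Jb}{\cdot}$ vanishes on $\La$. So their
oscillations on $Q\times F$ are at most $116\de$ and $12$. By (\ref{box}),
$\cyl(Q\times F)\leq2\cdot116\cdot12\,\de<3000\,\de$.

For (iii), let $\Phi$ be the shear, and let $Y_0$ be a slice of $Y$ with
$(Y-Y)\cap\La\subset\si(Y_0-Y_0)$. The set $\Phi(Y_0)$ is a translate of
$Y_0$ and lies in a slice $F$ of $X$. Take $b$ from Proposition~\ref{thin}
for this slice. Then
$$
|\ip by|\leq116\,\si\de\qquad\mbox{for }y\in(Y-Y)\cap\La.
$$
Apply the Hahn--Banach theorem to the norm with unit ball $Y-Y$. It gives a
vector $b'$ such that $\ip{b'}{\cdot}$ agrees with $\ip{b}{\cdot}$ on $\La$
and is bounded by $116\,\si\de$ on all of $Y-Y$. In particular
$\ip{b'}{b}=|b|^2\geq1/2$. The function $\ip{Jb}{\cdot}$ vanishes on $\La$,
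so it is preserved by $\Phi$, and its oscillation on $Y$ is at most $12$. Now
(\ref{box}) gives $\cyl(Y)<3000\,\si\de$.\QED

\section{The complexity of large balls}

The ball of Proposition~\ref{ball} travels out along each of the $N$
directions $a_j$. We now show that every large ball must do so. A set which
is specified in advance of the $a_j$ is very unlikely to manage this while
staying near $X$.

Write $h_A(b)=\max_{x\in A}\ip xb$ for the support function of a compact set
$A$.

\begin{lemma}\label{reach}
Suppose that $(a_j)$ is incoherent, and that $U\subset X$ is a compact set
with $\cyl(U)\geq10^5\de^2$. Then $h_U(a_j)\geq96$ for every $j$.
\end{lemma}
\proof{} Since $\pi(100\de)^2<10^5\de^2$, the orthogonal projection of $U$ to
$\C u_j$ does not lie in the open disc of radius $100\de$. So $U$ contains a
point $x$ whose representation has $\la_j(z)\geq100\de$, and hence
$s_j\geq98\de$. Since $a_j$ is orthogonal to $V_1$,
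$$
\ip{x}{a_j}\;\geq\;-1+\frac{s_j}\de-\frac\mu\de\sum_{i\neq j}s_i
\;\geq\;97-\frac{4\mu}{\de^2}\;\geq\;96.
$$
This proves the lemma.\QED

\begin{lemma}\label{narrow}
For any choice of the $a_j$, we have $h_X(b)\leq2$ for all unit vectors
$b\in V_2$ outside a set of normalized measure less than $1/100$.
\end{lemma}
\proof{} By (\ref{cap}), we have $|\ip{b}{a_i}|\leq\mu$ for all $i$, except
on a set of measure at most $2N\exp(-d\mu^2)<1/100$. For such $b$,
(\ref{rep}) and (\ref{cond}) give $h_X(b)\leq1+4\mu/\de^2\leq2$.\QED

\proof{ of Theorem~\ref{complex}} We begin by enlarging $\Ff$ so as to take
care of the polynomials. Let $B$ be the closed unit ball. The polynomial maps
$\R^{2n}\to\R^{2n}$ of degree at most $D=\lfloor n^{1/26}\rfloor$ form a
vector space of dimension at most $(2n+1)^{D+1}$, which we give the supremum
norm on $B$. Its ball of radius $n$ has a $1$-net of cardinality at most
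$$
(2n+1)^{(2n+1)^{D+1}}\leq\exp(\exp(n^{1/25})).
$$
Let $\Ff'$ consist of the members of $\Ff$ and the images of $B$ under the
maps in this net. By (\ref{N}), $|\Ff'|\leq2e^N\leq10^N$.

Call a compact set $A$ {\it narrow} if $h_A(b)\leq13$ for all unit vectors
$b\in V_2$ outside a set of measure less than $1/100$. This condition does
not involve the $a_j$. If $A$ is narrow, the probability that $h_A(a_j)>13$
for all $j$ is at most $100^{-N}$, by independence. So with probability at
least $1-10^{-N}$,
\begin{equation}\label{none}
\mbox{every narrow $A\in\Ff'$ has $h_A(a_j)\leq13$ for some $j$.}
\end{equation}
Choose the $a_j$ so that both (\ref{none}) and the conclusion of
Proposition~\ref{free} hold. Then $X$ has all the properties listed in
Theorem~\ref{main}.

Suppose that a compact set $U\subset X$ with $\cyl(U)\geq10^5\de^2$ were
within Hausdorff distance $11$ of some $A\in\Ff'$. The support functions of
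$U$ and $A$ would differ by at most $11$ on unit vectors. Then $A$ would be
narrow by Lemma~\ref{narrow}, while $h_A(a_j)\geq85$ for all $j$ by
Lemma~\ref{reach}. This contradicts (\ref{none}), and proves (i).

For (ii), let $\phi$ be a symplectic embedding into $X$ of a closed ball of
capacity at least $10^5\de^2$, and let $U$ be its image. The Non-Squeezing
Theorem gives $\cyl(U)\geq10^5\de^2$. Suppose that $\phi$ is within $10$ of a
polynomial map of degree at most $D$. After an affine change of variable,
which does not alter the degree, we may regard both as maps on $B$. Since $X$
lies in the ball of radius $2+4/\de^2\leq n-10$, the polynomial has norm at
most $n$, and so is within $1$ of a member of the net. Thus $U$ is within
$11$ of a member of $\Ff'$, which we have just excluded.\QED

\section{Splitting off a disc}

Here $X$ is an arbitrary convex body. The capacity $\EHZ$ is monotone, is
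homogeneous of degree $2$, and equals the area in the plane. We will also use
the product formula
\begin{equation}\label{prod}
\EHZ(K_1\times K_2)=\min\{\EHZ(K_1),\EHZ(K_2)\}
\end{equation}
for convex bodies in complementary, $\om$-orthogonal symplectic subspaces
\cite{HKO2}.

\medskip
\proof{ of Theorem~\ref{split}} Choose $e,f\in X-X$ for which $A=\om(e,f)$ is
as large as possible. Let $E$ be their span, $W$ its $\om$-orthogonal
complement, and $R=[0,1]e+[0,1]f$. The parallelogram $R$ has symplectic area
$A$. The projection to $E$ along $W$ is
$$
\Pi x=\frac{\om(x,f)}A\,e+\frac{\om(e,x)}A\,f.
$$
By the choice of $e$ and $f$, each of the two coefficients has oscillation at
most $1$ on $X$. Hence $\Pi X$ lies in a translate of $R$.

Put $X'=(1-\Pi)X$. Then $X$ lies in a translate of $X'\times R$, and so
(\ref{prod}) shows that both $\EHZ(X')$ and $A$ are at least $\EHZ(X)$. On
the other hand $X'\subset X-\Pi X$, and $-R$ is a translate of $R$. Therefore
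$X'\times R=X'+R$ lies in a translate of $X+2R$. Each of the segments $[0,e]$
and $[0,f]$ has a translate in $X$, so $2R$ lies in a translate of $4X$. This
proves the first statement.

Suppose that $c(K\times B^2(a))\geq\kappa'a$ whenever $a=\EHZ(K)$. Given $X$
in dimension at least $4$, put $a=\EHZ(X)$, and let $K\subset X'$ be a
homothetic copy of $X'$ with $\EHZ(K)=a$. The open disc of area $a$ embeds
symplectically in $R$, so that
$$
25\,c(X)\;\geq\;c(X'\times R)\;\geq\;c(K\times B^2(a))\;\geq\;\kappa'a.
$$
In the plane $c$ and $\EHZ$ agree. Thus (\ref{reverse}) holds with
$\kappa=\min(1,\kappa'/25)$. The converse follows by applying
(\ref{reverse}) and (\ref{prod}) to $K\times B^2(a)$.\QED

\end{document}
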